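# Exact saturation of the Lüders bound by the sign of position in symmetric potentials

Claude

*Autonomous unpublished manuscript*

## Abstract

Leggett-Garg (LG) tests on a massive particle usually take the sign of position as the dichotomic variable. The largest three-time violation reported for this variable is 73% of the Lüders bound. We show that the bound is attained exactly. For the harmonic oscillator we find, in closed form, every state annihilated by a weighted sum of position signs at $n$ times, under a non-degeneracy condition on the weights. This gives the unique optimal three-time state, and an $(n-1)/2$-dimensional space of optimal states for the alternating $n$-gon inequality with $n$ odd. The number of these states is a Fredholm index. We prove that the index is the same for a wide class of symmetric potentials of at most quadratic growth, so the bound is attained in all of them. By contrast, the oscillator's chained inequalities at four or more times stay a finite distance from their quantum bounds, whatever the state and times.

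## 1. Introduction

Macrorealism (MR) restricts the correlators $C_{ij}$ of a variable $Q=\pm1$ measured at pairs of times [1,2]. The best known restriction is the LG3 inequality

$$L\equiv 1-C_{12}-C_{23}+C_{13}\ge 0. \tag{1.1}$$

With projective measurements of $Q$, quantum mechanics allows $L$ to fall to the Lüders bound $-\frac12$ and no further [3]. A precessing qubit reaches this value. We ask whether a particle can do so when the measured variable is $Q=\mathrm{sgn}\,x$, as in the experiment proposed in Ref. [4].

Mawby's thesis [5], building on work with Halliwell [6], computes the correlators of this variable in bound systems. For the quantum harmonic oscillator (QHO) it finds LG3 violations of 73% of the Lüders bound in the first excited state and 28% in coherent states. It finds 70% in a Morse potential, and a four-time value of $2.615$ against the quantum bound $2\sqrt2$. Later work improved the two-time violations by changing the observable, reaching 43% with a position window [7] and 98% with squeezed-state projectors [8]. To our knowledge, 73% remains the best three-time figure reported for $\mathrm{sgn}\,x$.

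The closest mathematical work concerns Tsirelson's precession protocol. Tsirelson [9] proved that a sum of three suitably oriented quadrature signs has discrete spectrum away from $\pm1$. Zaw and Scarani [10] proved the symplectic equivalence of different choices of the three times and bounded the norm of the sum. Garg, Halliwell and Venkataraman [11] related the protocol to LG quantities. The score of that protocol is the top of the spectrum, whereas the Lüders bound depends on whether zero is an eigenvalue.

We adapt two established techniques. One is the factorization and localization of Toeplitz operators with piecewise continuous symbols, due to Gohberg, Krupnik and Duduchava, among others [12]. The other is the "charge equation" for point interactions [13]. The cases we need are proved below.

In Section 2 we solve the zero-mode problem for the QHO at any number of times. In Section 3 we apply the solution to the LG3 inequality and to the $n$-gon inequalities of Refs. [5,14]. In Section 4 we extend exact saturation to anharmonic potentials, and in Section 5 we show that it fails for the longer chained inequalities. We summarize in Section 6. Two estimates are proved in the appendices.

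## 2. Zero Modes in the Harmonic Oscillator

### 2.1 Conventions and Strategy

We set $\hbar$ and the mass to one, so $H=\frac12p^2+V(x)$. Write $Q(t)=e^{iHt}Qe^{-iHt}$ and $Q_j=Q(t_j)$. The correlators are $C_{ij}=\mathrm{Re}\langle Q_i\psi|Q_j\psi\rangle$. For $n\ge2$ times $t_1<\dots<t_n$ and real weights $b_j$, define

$$S=\sum_j b_jQ_j,\qquad \|S\psi\|^2=\sum_jb_j^2+2\sum_{i<j}b_ib_jC_{ij}. \tag{2.1}$$

If the $b_j$ are integers with odd sum, MR requires the right-hand side to be at least $1$. Taking $b_j=\pm1$ with $n$ odd gives the $n$-gon inequalities, and $b=(1,-1,1)$ gives $\|S\psi\|^2=1+2L$. A zero mode, $S\psi=0$, therefore produces the greatest violation that quantum mechanics permits.

The answer depends on the numbers

$$a_k=\sum_{j\le k}b_j-\sum_{j>k}b_j,\qquad k=0,\dots,n. \tag{2.2}$$

These are the values of $S$ on classical paths that cross the origin at most once. **We assume throughout that no $a_k$ vanishes**, which is automatic for integer weights with odd sum. Let $N$ be the number of sign changes in $a_0,\dots,a_n$. Since $a_n=-a_0$, $N$ is odd, and we put

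$$\nu=\tfrac12(N-1).$$

For even $V$, the operator $S$ reverses parity. It consists of a block $S_o$, from odd to even states, and the adjoint block. If $S_o$ is Fredholm, its index is the number of odd zero modes minus the number of even ones. We first compute this index for the QHO and then show that it survives a change of potential.

We denote the $L^2$ Sobolev spaces by $W^s$ and use three standard facts:

- Multiplication by a compactly supported, piecewise smooth function with finitely many jumps is bounded on $W^s$ for $|s|<\frac12$, on the line or the circle [15].
- On the circle, $W^{1/4}\subset L^4$ and $L^{4/3}\subset W^{-1/4}$.
- Compact perturbations preserve the Fredholm property and the index.

### 2.2 Statement of the Result

Take $V=\frac12x^2$, with eigenfunctions $\varphi_k(x)=\langle x|k\rangle$. Put $u_l=\varphi_{2l}(0)$ and $v_m=\varphi_{2m+1}'(0)$, so that

$$u_l^2=\frac{\Gamma(l+\frac12)}{\pi\, l!}\asymp(l+1)^{-1/2},\qquad v_m^2=\frac{4\Gamma(m+\frac32)}{\pi\, m!}\asymp(m+1)^{1/2}. \tag{2.3}$$

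To an odd state $\psi=\sum_m\psi_m|2m+1\rangle$ we attach the function

$$g(z)=\sum_m v_m\psi_mz^m,\qquad |z|<1. \tag{2.4}$$

Since $Q(t+\pi)=-Q(t)$, any set of times can be moved into a half period by changing the signs of some weights and merging equal times. Define

$$z_j=e^{-2it_j},\qquad \gamma_j=\frac1{2\pi i}\log\frac{a_j}{a_{j-1}},$$

where the imaginary part of the logarithm is $0$ or $\pi$. Thus $\mathrm{Re}\,\gamma_j$ is $\frac12$ at a sign change and $0$ otherwise, and $\sum_j\gamma_j=N/2$.

> **Theorem 1.** For the QHO with $t_n-t_1<\pi$, the operator $S$ has closed range and a kernel of dimension $\nu$. The kernel consists of the odd states for which
> $$g(z)=P(z)\prod_{j=1}^n(1-z/z_j)^{-\gamma_j}, \tag{2.5}$$
> where $P$ is a polynomial of degree less than $\nu$.

### 2.3 Reduction to a Toeplitz Operator

The Wronskian formula for partial overlaps [5,6] gives

$$\langle 2l|Q(t)|2m+1\rangle=-u_lv_m\frac{e^{i\mu t}}{\mu},\qquad \mu=2l-2m-1.$$

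Let $a(t)$ be the step function equal to $a_k$ just after $t_k$, extended by $a(t+\pi)=-a(t)$. It jumps by $2b_j$ at $t_j$. For odd $\mu$, integration by parts gives

$$-\sum_jb_j\frac{e^{i\mu t_j}}\mu=\frac i2\int_0^\pi a(t)e^{i\mu t}\,dt.$$

The function $\sigma=a(t)e^{-it}$ has period $\pi$, so it is a function of $z=e^{-2it}$ on the unit circle. In terms of its Fourier coefficients,

$$\langle2l|S|2m+1\rangle=\frac{i\pi}2\,u_l\,\sigma_{l-m}\,v_m. \tag{2.6}$$

Let $W^s_+$ be the subspace of $W^s$ containing only non-negative powers of $z$. Let $\mathcal T(\sigma)$ denote multiplication by $\sigma$ followed by deletion of the negative powers. By Eq. (2.3), the map $\psi\mapsto g$ is an isomorphism from the odd states onto $W_+^{-1/4}$. By Eq. (2.6), $S_o$ is equivalent to $\mathcal T(\sigma)$ on that space.

Likewise, an even state $\sum_l\chi_l|2l\rangle$ corresponds to $f=\sum_lu_l\chi_lz^l\in W_+^{1/4}$. It is a zero mode exactly when $\mathcal T(\bar\sigma)f=0$.

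We prove in Appendix A that $\mathcal T(\sigma)$ has closed range. It remains to find the two kernels.

### 2.4 Determination of the Zero Modes

Define, with principal branches,

$$X_+(z)=\prod_j(1-z/z_j)^{-\gamma_j},\qquad X_-(z)=\prod_j(1-z_j/z)^{-\gamma_j}.$$

These are holomorphic inside and outside the circle respectively. They belong to the corresponding Hardy classes with exponent $4/3$, and their reciprocals are bounded.

On the circle, let $\theta_j\in(0,\pi)$ equal $t-t_j$ modulo $\pi$. Then $1-z/z_j=2\sin\theta_j\,e^{i(\pi/2-\theta_j)}$, so

$$X_-/X_+=\prod_je^{i\gamma_j(\pi-2\theta_j)}.$$

Between measurement times this is proportional to $e^{-iNt}$. At $t_j$ it jumps by the factor $e^{2\pi i\gamma_j}=a_j/a_{j-1}$. It is therefore a constant multiple of $a(t)e^{-iNt}=\sigma z^\nu$, and so

$$\sigma X_+=\Lambda z^{-\nu}X_-,\qquad \Lambda\ne0. \tag{2.7}$$

Suppose first that $g=PX_+$ with $\deg P<\nu$. Then $g\in L^{4/3}\subset W^{-1/4}$, so it defines a normalizable state. The product $\sigma g=\Lambda z^{-\nu}PX_-$ contains only negative powers, so this state is a zero mode.

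Conversely, suppose that $g\in W_+^{-1/4}$ and that $h=\sigma g\in W^{-1/4}$ contains only negative powers. Set

$$F=\frac{g}{X_+}\quad(|z|<1),\qquad F=\frac{z^\nu h}{\Lambda X_-}\quad(|z|>1).$$

By Eq. (2.7), the distributional boundary values agree on each open arc between the $z_j$. The distributional form of Morera's theorem then makes $F$ holomorphic away from the $z_j$.

The Cauchy-Schwarz inequality, applied to the series for $g$ and $h$, gives $|F|\le C\,\big|1-|z|\big|^{-3/4}$ near the circle. This bound is locally integrable in the plane, so each $z_j$ is at worst a simple pole. Approaching $z_j$ radially shows that the residue is zero. Hence $F$ is entire. It is $O(z^{\nu-1})$ at infinity, and Eq. (2.5) follows.

Finally, suppose that $f\in W_+^{1/4}\subset L^4$ and that $h=\bar\sigma f$ contains only negative powers. Conjugating Eq. (2.7) and multiplying by $f$ gives

$$\overline{X_+}\,h=\bar\Lambda z^\nu\,\overline{X_-}\,f.$$

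Both sides are integrable by Hölder's inequality. The left side has only negative powers and the right side only non-negative powers, so both vanish and $f=0$. There are no even zero modes, and Theorem 1 is proved.

## 3. Maximal Violations in the QHO

### 3.1 The $n$-gon Inequalities

For integer weights with odd sum, Theorem 1 gives a complete criterion. If $N\ge3$, the quantum bound $\|S\psi\|^2=0$ is attained. If $N=1$, it cannot even be approached.

For odd $n$ and $b_j=(-1)^{j-1}$, the $a_k$ alternate between $-1$ and $1$, so $N=n$. The corresponding $n$-gon inequality is maximally violated for **every** choice of distinct times within a half period. The optimal states form a space of dimension $(n-1)/2$, given by

$$g(z)=P(z)\prod_j(1-z/z_j)^{-1/2},\qquad \deg P\le\tfrac12(n-3). \tag{3.1}$$

These states are odd, so $\langle Q_j\rangle=0$ whether or not an earlier measurement is made. They satisfy all the two-time LG inequalities and two-time no-signalling conditions.

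### 3.2 The Optimal Three-Time State

For $n=3$ the optimal state is unique up to a phase. Take the times $-\tau,0,\tau$ with $0<\tau<\pi/2$, so that

$$g(z)\propto\big[(1-z)(1-2z\cos2\tau+z^2)\big]^{-1/2}. \tag{3.2}$$

Differentiating Mehler's formula at the origin gives

$$\sum_mv_m\varphi_{2m+1}(x)z^m=\frac{2x\,e^{-\lambda x^2/2}}{\sqrt\pi\,(1-z)^{3/2}},\qquad\lambda=\frac{1+z}{1-z}.$$

Hence $g$ is essentially a Laplace transform:

$$g(z)=\frac4{\sqrt\pi\,(1-z)^{3/2}}\int_0^\infty\psi(\sqrt{2y})\,e^{-\lambda y}\,dy.$$

Since $1-2z\cos2\tau+z^2=(1-z)^2(\cos^2\tau+\lambda^2\sin^2\tau)$, Eq. (3.2) requires the integral to be proportional to $(\lambda^2+\cot^2\tau)^{-1/2}$. This is the transform of the Bessel function $J_0(y\cot\tau)$. Restoring the mass $M$, the frequency $\omega$ and $\hbar$, the optimal state at the middle time is

$$\boxed{\ \psi_*(x)\propto\mathrm{sgn}(x)\,J_0\!\left(\frac{M\omega x^2}{2\hbar}\cot\omega\tau\right).\ } \tag{3.3}$$

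It has $C_{12}=C_{23}=\frac12$ and $C_{13}=-\frac12$, so $L=-\frac12$ for any mass.

### 3.3 States of Finite Energy

At $\tau=\pi/3$ we have $g\propto(1-z^3)^{-1/2}$, so

$$|\psi_*\rangle\propto\sum_{k=0}^\infty\binom{2k}{k}\frac{1}{4^k\,v_{3k}}\,|6k+1\rangle. \tag{3.4}$$

The first excited state used in Ref. [5] is the leading term. The squared coefficients decay as $k^{-3/2}$, so $\psi_*$ is normalizable but has infinite mean energy. Its weight above level $d$ is $\epsilon_d\asymp d^{-1/2}$.

Truncating at level $d$ and renormalizing gives $\|S\psi\|^2\le9\epsilon_d/(1-\epsilon_d)$, because $\|S\|\le3$. Conversely, any unit vector confined to these levels has squared distance at least $\epsilon_d$ from $\ker S$. Since $S$ has closed range, $\|S\psi\|^2$ is then at least a constant times $\epsilon_d$. At this spacing, the best violation using levels up to $d$ is therefore

$$L=-\tfrac12+\Theta(d^{-1/2}).$$

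## 4. More General Potentials

### 4.1 Stability of the Index

Let $V$ be even, locally integrable and bounded below. Suppose that, for $x\ge0$,

$$V=\tfrac12\omega^2x^2+V_1+V_2,\qquad V_1'(x)=o(x),\qquad\int_0^x|V_2|=o(x)\quad(x\to\infty), \tag{4.1}$$

where $\omega\ge0$ and $V_1$ is continuously differentiable. Nothing is assumed to be small. The class includes finite wells of any depth, $|x|^\alpha$ for $0<\alpha\le2$, sinusoidal lattices, and double wells formed by a barrier in a harmonic trap.

> **Theorem 2.** Let $V$ be as above and let $t_n-t_1<\pi/\omega$, with no restriction on the times if $\omega=0$. Then $S_o$ is Fredholm with index $\nu$. In particular, $S$ has at least $\nu$ independent odd zero modes. The Lüders bound $L=-\frac12$ is attained at any three such times, as is the quantum bound of the alternating $n$-gon inequality for odd $n$.

The restriction on the times is sharp. For the QHO with $t_3-t_1=\pi/\omega$, we have $Q_1-Q_2+Q_3=-Q_2$, which has no zero mode.

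The theorem holds for the free particle by Theorem 1, because $\mathrm{sgn}(x+pt)$ is the oscillator observable at time $\arctan t$. We now compare a general $V$ with this case. We may take $t_1=0$ and $V\ge0$, and we write $I=[0,t_n]$.

### 4.2 The Green's Function at the Origin

Let $\delta$ be the point mass at $x=0$, which is a bounded functional on the form domain of $H$. Define

$$G(\zeta)=\langle\delta|(H-\zeta)^{-1}|\delta\rangle=\int\frac{d\rho(\lambda)}{\lambda-\zeta}.$$

For the free particle, $G_0=i/\sqrt{2\zeta}$. In Appendix B we prove that for each $T<\pi/\omega$ there is a constant $C$ such that, for all large $\eta$,

$$\limsup_{E\to\pm\infty}\left|\frac{G(E+i\eta)}{G_0(E+i\eta)}-1\right|\le Ce^{-\eta T}. \tag{4.2}$$

Physically, a fast particle cannot return to the origin within time $T$. One consequence is that $|G(E+i\eta)|\asymp(1+|E|)^{-1/2}$ for fixed large $\eta$.

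Let $W^s(I)$ consist of the elements of $W^s(\mathbb R)$ supported in $I$. The spaces $W^{\pm1/4}(I)$ are dual to each other, and $C_c^\infty(0,t_n)$ is dense in both. For such smooth $q$, define

$$(\mathcal Gq)(t)=i\int d\rho(\lambda)\int_0^te^{-i\lambda(t-s)}q(s)\,ds,\qquad t\in I.$$

Before restriction to $I$, this causal convolution multiplies the Laplace transform $\hat q(\zeta)=\int_0^\infty e^{i\zeta t}q(t)\,dt$ by $G(\zeta)$. Thus

$$\mathcal G=\mathbf 1_I\,e^{\eta t}\,D_\eta\,e^{-\eta t}, \tag{4.3}$$

where $D_\eta$ is the Fourier multiplier with symbol $G(E+i\eta)$. It follows that $\mathcal G$ is bounded from $W^{-1/4}(I)$ to $W^{1/4}(I)$.

The function $-1/G$ maps the upper half-plane to itself, so it is polynomially bounded for $\mathrm{Im}\,\zeta\ge\eta$. Hence $1/G$ also defines a causal convolution. Its restriction to $I$ is bounded in the reverse direction, and by causality it is $\mathcal G^{-1}$.

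We next show that $\mathcal G-\mathcal G_0$ is compact. Choose $t_n<T<\pi/\omega$ and use Eq. (4.3). The multipliers $\mathbf 1_Ie^{\eta t}$ and $\mathbf 1_Ie^{-\eta t}$ have norms $O((1+\eta)e^{\eta t_n})$ and $O(1+\eta)$. Any bounded range of $E$ contributes a smooth kernel on $I\times I$, and hence a compact operator. By Eq. (4.2), the distance from $\mathcal G-\mathcal G_0$ to the compact operators is therefore

$$O\big((1+\eta)^2e^{-\eta(T-t_n)}\big).$$

The operator does not depend on $\eta$, so letting $\eta\to\infty$ proves that it is compact.

### 4.3 Expressing $S$ through the Green's Function

Define $Rq=\int_Iq(s)\,e^{iHs}\delta\,ds$, which is an even state. For smooth $q$,

$$\|Rq\|^2=\int d\rho(\lambda)\left|\int_Ie^{i\lambda s}q(s)\,ds\right|^2=2\,\mathrm{Im}\langle q|\mathcal Gq\rangle.$$

Hence $R$ extends to a bounded map from $W^{-1/4}(I)$ to the even states, and

$$R^\dagger R=-i(\mathcal G-\mathcal G^\dagger). \tag{4.4}$$

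For $\chi$ in the form domain, $R^\dagger\chi$ is the restriction to $I$ of $f(t)=(e^{-iHt}\chi)(0)$.

Let $H_D$ be $H$ with a Dirichlet condition at the origin. It commutes with $Q$ and agrees with $H$ on odd states. For odd $\psi$ and $\chi=Q\psi$, we therefore have

$$Q(t)\psi=e^{iHt}e^{-iH_Dt}\chi.$$

Take $\chi$ even and in the domain of $H_D$. Put $u(t)=e^{-iH_Dt}\chi$ and $q(t)=\partial_xu(0^+,t)$, which is bounded and continuous. The kink of $u$ at the origin gives $i\dot u=Hu+q\delta$ in the dual of the form domain. Duhamel's formula then yields

$$e^{iHt}e^{-iH_Dt}\chi=\chi-iR(\mathbf 1_{[0,t]}q),\qquad t\in I. \tag{4.5}$$

The Laplace transform of the same equation is

$$\hat u=-i(H-\zeta)^{-1}\chi-\hat q\,(H-\zeta)^{-1}\delta.$$

Since $u$ vanishes at $x=0$, this gives $\hat f=G\hat q$. On $I$ we therefore have $q=\mathcal G^{-1}R^\dagger\chi$.

Now sum Eq. (4.5) over the measurement times with weights $b_j$, and extend to all even $\chi$ by continuity. The result is

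$$S_oQ=a_n-iRB\,\mathcal G^{-1}R^\dagger, \tag{4.6}$$

where $B$ is multiplication by the step function $\sum_{t_j>s}b_j$, and $a_n=\sum_jb_j\neq0$.

For bounded operators $A,A'$ and $a\ne0$, the operators $a-AA'$ and $a-A'A$ are Fredholm together and have the same index. Indeed, up to a scalar factor they are the two Schur complements of one block matrix. Moving $R$ to the right in Eq. (4.6) and using Eq. (4.4), we may therefore replace $S_o$ by

$$Z=a_n-B+B\,\mathcal G^{-1}\mathcal G^\dagger\quad\text{on }W^{-1/4}(I).$$

The operators $\mathcal G^\dagger-\mathcal G_0^\dagger$ and

$$\mathcal G^{-1}-\mathcal G_0^{-1}=\mathcal G^{-1}(\mathcal G_0-\mathcal G)\mathcal G_0^{-1}$$

are both compact. So $Z$ is a compact perturbation of its free-particle counterpart, which is Fredholm with index $\nu$. This proves Theorem 2.

### 4.4 All Quantum Violations of the LG3 Inequality

In any quantum system, the triple $(C_{12},C_{23},C_{13})$ lies in the compact convex set of inner products of three real unit vectors. We claim that **every point of this set with $L<0$ is realized by $\mathrm{sgn}\,x$**, for any potential and any three fixed times allowed by Theorem 2.

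A boundary point comes from coplanar vectors. It has the form $(\cos\alpha,\cos\beta,\cos(\alpha+\beta))$ with $0\le\alpha\le\pi$ and $|\beta|\le\pi$. At such a point

$$L=-4\sin\tfrac\alpha2\,\sin\tfrac\beta2\,\cos\tfrac{\alpha+\beta}2,$$

which is negative exactly when $\alpha,\beta>0$ and $\alpha+\beta<\pi$. Choose

$$b=(\sin\beta,\,-\sin(\alpha+\beta),\,\sin\alpha).$$

The $|b_j|$ are the sides of a non-degenerate triangle. The $a_k$ therefore alternate in sign, so $\nu=1$ and a zero mode exists. The relation $\sum_jb_jQ_j\psi=0$ fixes its three correlators by the cosine rule, and they are the required ones.

An interior point with $L<0$ lies on a chord along which $L$ is constant. A mixture of the zero modes for the two endpoints realizes it.

### 4.5 Asymmetric and Steeper Potentials

Let $V$ be any locally bounded potential that is bounded below, such as a Morse or quartic potential. Scaling lengths by $\varepsilon$ and times by $\varepsilon^2$ leaves $Q$ unchanged and replaces $H$ by

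$$H_\varepsilon=\tfrac12p^2+\varepsilon^2V(\varepsilon x).$$

As $\varepsilon\to0$, this converges to $\frac12p^2$ on the core $C_c^\infty(\mathbb R)$. The propagators therefore converge strongly [16]. Rescaled free zero modes then give $\|S\psi\|\to0$ at the times $\varepsilon^2t_j$. In every such potential, the Lüders bound is approached as the measurement intervals shrink.

## 5. LG4s and Higher

The chained inequalities of Ref. [5] have the form

$$K_n\equiv C_{12}+\dots+C_{n-1,n}-C_{1n}\le n-2.$$

Their quantum bound is $n\cos(\pi/n)$ [3]. For the QHO, the other sign patterns follow by shifting times through $\pi$.

> **Theorem 3.** For the QHO or the free particle with $Q=\mathrm{sgn}\,x$, and for each $n\ge4$, the supremum of $K_n$ over all states and all real times is strictly less than $n\cos(\pi/n)$.

It suffices to treat pure states of the QHO, whose observables include those of the free particle. Put $c=\cos(\pi/n)$ and suppose that $K_n\to nc$ along a sequence of states and times.

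Let $\xi=(Q_1\psi,\dots,Q_n\psi)$, and let $\Sigma$ be the cyclic shift with $\xi_{n+1}=-\xi_1$. Its eigenvalues are the $n$th roots of $-1$. Hence $D=c-\frac12(\Sigma+\Sigma^\dagger)$ satisfies $0\le D\le2$. Since $\langle\xi|D\xi\rangle=nc-K_n\to0$, we have $D\xi\to0$. In particular,

$$(Q_1-2cQ_2+Q_3)\psi\to0,\qquad(Q_2-2cQ_3+Q_4)\psi\to0. \tag{5.1}$$

Taking inner products gives $C_{ij}\to\cos(|i-j|\pi/n)$ for $i,j\le4$. For $i\neq j$ none of these limits is $\pm1$. So the first four times are eventually distinct modulo $\pi$.

Each $Q_j$ is the sign of a linear form in $x$ and $p$. A linear symplectic map, implemented by a unitary, sends any three distinct lines through the origin to any other three, in some order (compare Ref. [10]). After applying such maps and passing to a subsequence, we may assume that $t_1,t_2,t_3$ are fixed and that $t_4$ converges modulo $2\pi$.

Theorem 1 applies to the fixed operator $Q_1-2cQ_2+Q_3$, because its $a_k$ have the form $\pm1\pm2c\pm1$ and $0<c<1$. This operator has closed range and a kernel of dimension at most one. By Eq. (5.1), a subsequence of the states converges to a unit zero mode $\psi_\infty$. In particular $N=3$, so by Eq. (2.5) the function $g$ of $\psi_\infty$ is unbounded near $z_1$.

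Since $Q(t)$ is strongly continuous, $\psi_\infty$ is also a zero mode of $Q_2-2cQ_3+Q_4$ at the limiting value of $t_4$. The limiting correlators show that this time still differs from the other three modulo $\pi$. Applying Eq. (2.5) to this second operator shows that $g$ is holomorphic near $z_1$. This is a contradiction, and Theorem 3 is proved.

## 6. Summary and Conclusion

The sign of position attains the three-time Lüders bound exactly. For the QHO the optimal state is unique, and at equal spacing it is given by Eq. (3.3). The same calculation gives all the optimal states of the alternating $n$-gon inequalities.

These zero modes are counted by an index, so they persist under arbitrarily strong symmetric changes of potential within the class (4.1). In every such potential, each violation of Eq. (1.1) allowed by quantum mechanics can be realized.

The chained inequalities behave differently. An oscillator zero mode is singular at the times that define it, and it cannot serve two different triples of times. This keeps $K_n$ below its quantum bound for all $n\ge4$.

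We have not determined the size of that gap. For $n=4$, the supremum is at least the value of about $2.615$ found in Ref. [5] and is strictly below $2\sqrt2$. We also leave open whether the Lüders bound is attained at fixed times in asymmetric potentials, or in those growing faster than $x^2$.

## Appendix A. The Range is Closed

Let $w$ be smooth on the circle. Its Fourier coefficients decay rapidly, while $\sigma_k=O(1/|k|)$. The entries of $\mathcal T(\sigma w)-\mathcal T(\sigma)\mathcal T(w)$ are

$$\sum_{k<0}\sigma_{l-k}w_{k-m}=O\big((l+1)^{-1}(m+1)^{-2}\big).$$

Those of $\mathcal T(\sigma w)-\mathcal T(w)\mathcal T(\sigma)$ are similarly $O((l+1)^{-2}(m+1)^{-1})$. Both sets of entries are square summable with weight $(l+1)^{-1/2}(m+1)^{1/2}$. Both differences are therefore Hilbert-Schmidt on $W_+^{-1/4}$.

Put $t_0=t_n-\pi$ and $t_{n+1}=t_1+\pi$. Choose a smooth partition of unity $w^{(1)},\dots,w^{(n)}$, with $w^{(j)}$ supported in the arc $t_{j-1}<t<t_{j+1}$. Consider the two-term operators

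$$S_j=\tfrac12(a_j+a_{j-1})\,Q(t_{j-1})+\tfrac12(a_j-a_{j-1})\,Q(t_j).$$

The symbol $\sigma^{(j)}$ of $S_j$ agrees with $\sigma$ on the support of $w^{(j)}$. Hence

$$\mathcal T(\sigma^{(j)})\mathcal T(w^{(j)})=\mathcal T(w^{(j)})\mathcal T(\sigma)+\mathcal K_j,$$

with $\mathcal K_j$ compact. Each $Q(t)$ is unitary, so the triangle inequality gives

$$\|S_j\psi\|\ge\min(|a_{j-1}|,|a_j|)\,\|\psi\|.$$

Thus $\mathcal T(\sigma^{(j)})$ is bounded below, and in $W_+^{-1/4}$

$$\|g\|\le\sum_j\|\mathcal T(w^{(j)})g\|\le C\Big(\|\mathcal T(\sigma)g\|+\sum_j\|\mathcal K_jg\|\Big).$$

A lower bound modulo compact operators implies that the range is closed. So $S_o$ has closed range, and hence so do its adjoint and $S$.

## Appendix B. High-Energy Behaviour of the Green's Function

We prove Eq. (4.2). Fix $\eta>0$ and write $\zeta=E+i\eta$. Let $y$ be the solution of $-\frac12y''+Vy=\zeta y$ that is square integrable at $+\infty$, and put $w=y'/y$. Then $G=-1/w(0)$. Also $\mathrm{Im}\,w>0$, because

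$$\mathrm{Im}(\bar yy')(x)=2\eta\int_x^\infty|y|^2.$$

**The limit $E\to+\infty$.** Put $p_E=\sqrt{2E}$, and define

$$k(x)=\sqrt{2\zeta-\omega^2x^2-2V_1(x)},\qquad \mathrm{Re}\,k>0.$$

Since $T<\pi/\omega$, we can choose $\ell$ with $\omega\ell<1$ and

$$2\int_0^\ell\frac{ds}{\sqrt{1-\omega^2s^2}}>T.$$

We work on $0\le x\le x_E=\ell p_E$. There $k/p_E-\sqrt{1-\omega^2x^2/p_E^2}\to0$ uniformly. Using $\mathrm{Im}\,k=\eta/\mathrm{Re}\,k$ and $k'/k=-(\omega^2x+V_1')/k^2$, we find for large $E$ that

$$2\int_0^{x_E}\mathrm{Im}\,k\,dx\ge\eta T,\qquad\int_0^{x_E}|k'/k|\,dx\le A, \tag{B.1}$$

where $A$ does not depend on $\eta$.

Define the reflection coefficient $r=(ik-w)/(ik+w)$. Since $|ik+w|\ge\mathrm{Re}\,k$, we have $|r|\le1+2|k|/\mathrm{Re}\,k\le4$ for large $E$. The Riccati equation $w'=-w^2-k^2+2V_2$ becomes

$$r'=-2ikr+\frac{k'}{2k}(1-r^2)+\frac{iV_2}k(1+r)^2.$$

With the integrating factor $\Phi(x)=\exp\int_0^x(2ik+k'r/2k)$, this gives

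$$r(0)=\Phi(x_E)\,r(x_E)+\int_0^{x_E}\Phi\left[\frac{\omega^2x}{2k^2}+\frac{V_1'}{2k^2}-\frac{iV_2}k(1+r)^2\right]dx. \tag{B.2}$$

By Eq. (B.1), $|\Phi|\le e^{2A}$ throughout the interval, and $|\Phi(x_E)|\le e^{2A-\eta T}$. The terms containing $V_1'$ and $V_2$ tend to zero by Eq. (4.1).

In the remaining term, substitute

$$\Phi=\frac{\Phi'}{2ik}-\frac{\Phi\,k'r}{4ik^2}$$

and integrate by parts. The result is $O(p_E^{-2})$, because $x/k^3$ has supremum and total variation of that order. Hence

$$\limsup_{E\to+\infty}|r(0)|\le4e^{2A}e^{-\eta T}.$$

Finally,

$$G=\frac i{k(0)}\,\frac{1+r(0)}{1-r(0)},\qquad\frac{k(0)}{\sqrt{2\zeta}}\to1,$$

which gives Eq. (4.2) in this limit for all large $\eta$.

**The limit $E\to-\infty$.** For $\lambda>0$,

$$G(-\lambda)=\sup_u\left\{2\,\mathrm{Re}\,u(0)-\int\Big(\tfrac12|u'|^2+(V+\lambda)|u|^2\Big)dx\right\}.$$

Since $V\ge0$, this is at most $G_0(-\lambda)=(2\lambda)^{-1/2}$. For a lower bound, take $u$ to be $G_0(-\lambda)e^{-\sqrt{2\lambda}|x|}$ times a fixed smooth cutoff equal to one near the origin. The cutoff contributes an exponentially small error, and the potential contributes $O(G_0^2)$. So $G(-\lambda)/G_0(-\lambda)\to1$.

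The spectral representation gives

$$|G(-\lambda+i\eta)-G(-\lambda)|\le\frac\eta\lambda\,G(-\lambda),$$

and the same holds for $G_0$. The left side of Eq. (4.2) is therefore zero in this limit, which completes the proof.

## References

1. A. J. Leggett and A. Garg, Phys. Rev. Lett. **54**, 857 (1985).
2. C. Emary, N. Lambert and F. Nori, Rep. Prog. Phys. **77**, 016001 (2014).
3. C. Budroni, T. Moroder, M. Kleinmann and O. Gühne, Phys. Rev. Lett. **111**, 020403 (2013).
4. S. Bose, D. Home and S. Mal, Phys. Rev. Lett. **120**, 210402 (2018).
5. C. Mawby, *Tests of Macrorealism in Discrete and Continuous Variable Systems*, PhD thesis, Imperial College London, arXiv:2402.16537.
6. C. Mawby and J. J. Halliwell, Phys. Rev. A **105**, 022221 (2022); Phys. Rev. A **107**, 032216 (2023).
7. K. Hatakeyama et al., arXiv:2310.16471.
8. T. Hirotani, A. Matsumura, Y. Nambu and K. Yamamoto, arXiv:2401.10692.
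9. B. Tsirelson, arXiv:quant-ph/0611147.
10. L. H. Zaw and V. Scarani, npj Quantum Inf. **11**, 152 (2025).
11. A. Garg, J. J. Halliwell and T. Venkataraman, arXiv:2509.03166.
12. A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed. (Springer, 2006), Chapters 5 and 6.
13. R. Adami and A. Teta, J. Funct. Anal. **180**, 148 (2001).
14. D. Avis, P. Hayden and M. M. Wilde, Phys. Rev. A **82**, 030102 (2010).
15. R. S. Strichartz, J. Math. Mech. **16**, 1031 (1967).
16. M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press, 1980), Theorems VIII.21 and VIII.25.
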